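\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\SpinC}{\mathrm{Spin}^c}

\title{On parity and the knot Floer homology of $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o determined the knot Floer homology of any knot in
$S^3$ with a positive integral $L$-space surgery. We give a short proof of
their theorem, gradings included, which works directly over the integers.
The complexes computing $\HFa$ of a large surgery are each made of a
horizontal and a vertical ray. We show that no ray has homology in odd
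degrees. One ray of each pair is then acyclic, and the knot Floer homology
can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, and write $S^3_p(K)$ for the result of
$p$-surgery along it. In~\cite{Lens}, Ozsv\'ath and Szab\'o showed that when
this manifold is a lens space, or merely has the Heegaard Floer homology of
one, the knot Floer homology of $K$ has rank at most one in each Alexander
grading. Their proof has two parts. Surgery formulas turn the hypothesis into
a condition on the knot complex, and the theorem is then extracted from that
condition by an induction involving several counts of ranks. The purpose of
this note is to replace the second part by a parity argument.

\subsection{The structure theorem}
All homology groups below have integer coefficients.

\begin{defn}
An $L$-space is a rational homology three-sphere $M$ with
$\HFa(M)\cong\Z^{|H_1(M)|}$.
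\end{defn}

We write $\HFKa(K,s)$ for the knot Floer homology~\cite{Knots,Rasmussen} in
Alexander grading $s$, and $\Z_{(d)}$ for a copy of $\Z$ in degree $d$. The
following is Theorem~1.2 of~\cite{Lens}.

\begin{theorem}[Ozsv\'ath--Szab\'o]
\label{thm:Main}
Let $S^3_p(K)$ be an $L$-space for some integer $p>0$. Then there are
integers $n_{-k}<\dots<n_k$, with $n_{-i}=-n_i$, such that
$\HFKa(K,n_i)\cong\Z_{(\delta_i)}$ and $\HFKa(K,s)=0$ for all other $s$. The
degrees are given by $\delta_k=0$ and, for $-k\le i<k$,
$$
\delta_i=
\begin{cases}
\delta_{i+1}-2(n_{i+1}-n_i)+1 & \text{if $k-i$ is odd,}\\
\delta_{i+1}-1 & \text{if $k-i$ is even.}
\end{cases}
$$
\end{theorem}

The symmetrized Alexander polynomial is recovered from knot Floer homology by
the formula
\begin{equation}
\label{eq:Euler}
\Delta_K(T)=\sum_s\chi(\HFKa(K,s))\,T^s
\end{equation}
(Equation~(1) of~\cite{Knots}). As $\delta_i\equiv k-i\pmod 2$, the theorem
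has the following consequence, also from~\cite{Lens}.

\begin{cor}
For $K$ as above, $\Delta_K(T)=\sum_{i=-k}^k(-1)^{k-i}\,T^{n_i}$.
\end{cor}

\subsection{The parity argument}
The Floer homology of a large surgery on $K$ is computed by hook-shaped
regions of the knot complex. A hook is the union of a horizontal and a
vertical ray, and each ray is a subcomplex of one hook and a quotient of
another. In this situation a ray can have homology only in degrees where one
of its two hooks does (Lemma~\ref{lemma:Overlap}). For a knot as in the
theorem, every hook has homology $\Z$ in an even degree. So the rays have only
even homology, the connecting maps between them vanish, and one of the two rays
in each hook is acyclic. The knot Floer homology is supported exactly where the
acyclic ray changes direction.

\subsection{Further remarks}
The hooks, the rays and the two exact sequences~\eqref{eq:Cuts} relating them
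all come from~\cite{Lens}, as does the reduction to large surgeries. There the
sequences are analyzed over a field, by a descending induction on the Alexander
grading. The induction alternates between two lemmas, each proved by dividing
into cases, counting ranks and using $\partial^2=0$. The gradings are found in
a second pass, and the integral statement by universal coefficients. This
method has since been carried further; see for instance~\cite{Zou}. Our
argument also rests on $\partial^2=0$, but applies it once, before any ranks
are considered. Each Alexander grading can then be treated by itself, with its
degree, over $\Z$.

The closest later work is that of Gorsky and N\'emethi, which leads to the
shortest earlier route to the theorem that we know of. In Section~2.2
of~\cite{GN} they use the nested quadrants which appear
in~\eqref{eq:Chain} below, and their Lemma~2.2.3 is the counterpart of our
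Lemma~\ref{lemma:Rays}. On this route one passes to $HF^-$, identifies the
homology of each quadrant as a free module of rank one over the polynomial ring
in $U$, and determines the maps induced by the inclusions. This gives the
groups $HFK^-$. One then needs the action of $U$ on these groups, or
equivalently a free resolution over a ring in two variables
(compare~\cite{BLZ}), to reach $\HFKa$. The proof below omits these steps. It
uses only the hat theory and no module structure on homology, and the knot
Floer groups are obtained from exact sequences in which one term is acyclic.

A form of the alternative in Lemma~\ref{lemma:Rays} was also observed by
Eftekhary, in Section~4 of~\cite{Eftekhary}, where it is deduced from the
structure of the knot complex. For approaches to $L$-space surgeries through
bordered Floer homology and immersed curves, see~\cite{RR,HRW}.
Lemma~\ref{lemma:Overlap} is elementary homological algebra, and we claim
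novelty only for its use here.

\subsection{Organization}
Section~\ref{sec:LSpaces} contains the standard passage to large surgeries, and
Section~\ref{sec:Proof} contains the proof of Theorem~\ref{thm:Main}. Beyond
the definitions, we quote only Equation~\eqref{eq:Euler}, the Euler
characteristic of $\HFa$, the surgery exact sequence and the large surgery
formula. These hold for all knots, and the same four facts are used
in~\cite{Lens}.

\section{$L$-spaces}
\label{sec:LSpaces}

Let $n$ be a positive integer. The group $\HFa(S^3_n(K))$ is finitely
generated, and is the direct sum of $n$ groups $\HFa(S^3_n(K),\mathfrak t)$,
one for each $\SpinC$ structure. Each summand has Euler characteristic one, and
hence positive rank (Proposition~5.1 of~\cite{Properties}). Moreover,
$\HFa(S^3)\cong\Z$, and there is an exact sequence
$$
\cdots\to\HFa(S^3)\xrightarrow{\,f\,}\HFa(S^3_n(K))\to\HFa(S^3_{n+1}(K))
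\xrightarrow{\,g\,}\HFa(S^3)\xrightarrow{\,f\,}\cdots
$$
(Section~9 of~\cite{Properties}). The next statement is known from
Section~2 of~\cite{Lens}; we include a proof.

\begin{prop}
\label{prop:Large}
If $p>0$ and $S^3_p(K)$ is an $L$-space, then
$\HFa(S^3_n(K),\mathfrak t)\cong\Z$ for all $n\ge p$ and all $\mathfrak t$.
\end{prop}

\begin{proof}
Suppose that $\HFa(S^3_n(K))\cong\Z^n$. The group $\HFa(S^3_{n+1}(K))$ has rank
at least $n+1$, so $g\ne0$. Thus $f\colon\Z\to\Z^n$ has a kernel, and is
therefore zero. The sequence now exhibits $\HFa(S^3_{n+1}(K))$ as an extension
of $\Z$ by $\Z^n$, so it is $\Z^{n+1}$. Hence $\HFa(S^3_n(K))\cong\Z^n$ for all
$n\ge p$, and each of its $n$ non-zero summands is $\Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}

We first recall the knot complex $C=CFK^\infty(S^3,K)$ of~\cite{Knots}. It is a
graded complex of free Abelian groups with a chain automorphism $U$ of degree
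$-2$. It has a homogeneous basis consisting of finitely many free $U$-orbits,
and each basis element has a position $(i,j)\in\Z^2$. The map $U$ lowers both
coordinates by one, and the differential increases neither. We write
$C\{\cdots\}$ for the subquotient spanned by the basis elements in a given
region. The column $C\{i=0\}$ is $\CFa(S^3)$, with homology $\Z_{(0)}$, and
$\HFKa(K,s)$ is the homology of $C\{i=0,\,j=s\}$.

The quadrants $Q_s=C\{i\le0,\,j\le s\}$ are subcomplexes, and they are nested:
\begin{equation}
\label{eq:Chain}
UQ_{s-1}\subset UQ_s\subset Q_{s-1}\subset Q_s\subset U^{-1}Q_{s-1}.
\end{equation}
Define the hook $A_s$ and the rays $X_s$ and $Y_s$ by
\begin{align*}
A_s&=Q_s/UQ_s=C\{\max(i,j-s)=0\},\\
X_s&=Q_s/Q_{s-1}=C\{i\le0,\,j=s\},\\
Y_s&=Q_{s-1}/UQ_s=C\{i=0,\,j<s\}.
\end{align*}
From~\eqref{eq:Chain} we obtain two short exact sequences, pictured in
Figure~\ref{fig:Hooks}:
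\begin{equation}
\label{eq:Cuts}
0\to Y_s\to A_s\to X_s\to0,
\qquad
0\to UX_s\to A_{s-1}\to Y_s\to0.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.55]
\foreach \x in {-4,-3,-2,-1,0} {\fill (\x,0) circle (5pt);}
\foreach \y in {-1,-2,-3,-4} {\draw (0,\y) circle (5pt);}
\node at (-5,0) {$\cdots$};
\node at (0,-4.7) {$\vdots$};
\node at (-2,0.9) {$X_s$};
\node at (1,-3) {$Y_s$};
\node[right] at (0.2,0) {\small $(0,s)$};
\node at (-2.8,-3.2) {$A_s$};
\begin{scope}[xshift=11cm]
\foreach \x in {-4,-3,-2,-1} {\fill (\x,-1) circle (5pt);}
\foreach \y in {-1,-2,-3,-4} {\draw (0,\y) circle (5pt);}
\node at (-5,-1) {$\cdots$};
\node at (0,-4.7) {$\vdots$};
\node at (-2.5,-0.1) {$UX_s$};
\node at (1,-3) {$Y_s$};
\node[right] at (0.2,-1) {\small $(0,s-1)$};
\node at (-2.8,-3.2) {$A_{s-1}$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:Hooks}
{\bf Two consecutive hooks.} Up to translation by $U$, they consist of the same
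two rays.}
\end{figure}

The large surgery formula (Theorem~4.4 of~\cite{Knots}; see
also~\cite{Rasmussen}) says that for each $s$ and all sufficiently large $n$,
the group $H_*(A_s)$ is isomorphic to $\HFa(S^3_n(K),\mathfrak t)$ for some
$\mathfrak t$. From now on, let $K$ be as in Theorem~\ref{thm:Main}, so that
$H_*(A_s)\cong\Z$ by Proposition~\ref{prop:Large}. Like the column $C\{i=0\}$,
the hook $A_s$ contains exactly one basis element from each $U$-orbit. Since
$U$ has even degree, $\chi(A_s)=\chi(\CFa(S^3))=1$. Therefore
\begin{equation}
\label{eq:Hooks}
H_*(A_s)\cong\Z_{(d_s)}\quad\text{with $d_s$ even.}
\end{equation}

\begin{lemma}
\label{lemma:Overlap}
Let $P_0\subset P_1\subset P_2\subset P_3$ be chain complexes. If
$H_r(P_2/P_0)$ and $H_r(P_3/P_1)$ vanish, then so does $H_r(P_2/P_1)$.
\end{lemma}

\begin{proof}
Let $x\in P_2$ be an $r$-cycle modulo $P_1$. Since $H_r(P_3/P_1)=0$, we have
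$x\equiv\partial y\pmod{P_1}$ for some $y\in P_3$. Then $\partial y$ is a cycle
in $P_2$. Since $H_r(P_2/P_0)=0$, we have
$\partial y\equiv\partial z\pmod{P_0}$ for some $z\in P_2$. So
$x\equiv\partial z\pmod{P_1}$.
\end{proof}

\begin{lemma}
\label{lemma:Rays}
Each integer $s$ is of exactly one of the following two types:
\begin{itemize}
\item \emph{vertical:} $X_s$ is acyclic, $H_*(Y_s)\cong\Z_{(d_s)}$, and
$d_{s-1}=d_s$;
\item \emph{horizontal:} $Y_s$ is acyclic, $H_*(X_s)\cong\Z_{(d_s)}$, and
$d_{s-1}=d_s-2$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotients of terms two steps apart in~\eqref{eq:Chain} are $A_{s-1}$, $A_s$
and $U^{-1}A_{s-1}$. By~\eqref{eq:Hooks}, none of them has homology in odd
degrees. Lemma~\ref{lemma:Overlap}, applied to the first four and to the last
four terms of~\eqref{eq:Chain}, shows that the same is true of $Y_s$ and $X_s$.
The connecting maps of~\eqref{eq:Cuts} have degree $-1$, so they vanish, and we
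have exact sequences
\begin{gather*}
0\to H_*(Y_s)\to\Z_{(d_s)}\to H_*(X_s)\to0,\\
0\to H_*(UX_s)\to\Z_{(d_{s-1})}\to H_*(Y_s)\to0.
\end{gather*}
By the second, $H_*(X_s)$ is free. So the first splits: one of $H_*(X_s)$ and
$H_*(Y_s)$ is $\Z_{(d_s)}$, and the other is zero. The second sequence then
gives $d_{s-1}$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Main}.}
The complex computing $\HFKa(K,s)$ is what remains of either ray when all but
its endpoint is removed:
$$
C\{i=0,\,j=s\}\;=\;X_s/UX_{s+1}\;=\;Y_{s+1}/Y_s.
$$
If $s$ and $s+1$ have the same type, then one of these two descriptions is a
quotient of acyclic complexes, and $\HFKa(K,s)=0$. If their types differ, then
one of $Y_s$ and $Y_{s+1}$ is acyclic, and the long exact sequence of
$Y_{s+1}/Y_s$ gives
\begin{equation}
\label{eq:Corners}
\HFKa(K,s)\cong
\begin{cases}
H_*(Y_{s+1})\cong\Z_{(d_{s+1})}=\Z_{(d_s)} & \text{if $s+1$ is vertical,}\\
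H_{*-1}(Y_s)\cong\Z_{(d_s+1)} & \text{if $s+1$ is horizontal.}
\end{cases}
\end{equation}

For $s\gg0$ we have $Y_s=\CFa(S^3)$, so $s$ is vertical and $d_s=0$. For
$s\ll0$ we have $Y_s=0$, so $s$ is horizontal. Hence there is an odd number of
integers $s$ whose type differs from that of $s+1$; call them
$n_{-k}<\dots<n_k$. By~\eqref{eq:Euler} they are the exponents occurring in the
symmetric polynomial $\Delta_K$, so $n_{-i}=-n_i$.

Let $\delta_i$ be the degree of $\HFKa(K,n_i)$. All integers above $n_k$ are
vertical, so $\delta_k=d_{n_k}=0$. For $i<k$, the integers in $(n_i,n_{i+1}]$
are horizontal if $k-i$ is odd, and vertical if $k-i$ is even. By
Equation~\eqref{eq:Corners} and Lemma~\ref{lemma:Rays}, in the odd case
$$
\delta_i=d_{n_i}+1=d_{n_{i+1}}-2(n_{i+1}-n_i)+1
=\delta_{i+1}-2(n_{i+1}-n_i)+1,
$$
and in the even case $\delta_i=d_{n_i}=d_{n_{i+1}}=\delta_{i+1}-1$.
\qed

\end{document}
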